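# The isomonodromic tau function on algebraic families of monodromy data: global existence and a Brill–Noether theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola extended the Jimbo–Miwa–Ueno tau function, locally, to a function of the generalized monodromy data that vanishes where a Riemann–Hilbert problem has no solution. We treat the global problem, for generic rational systems of any size with any number of regular and irregular poles. Let $V$ be any algebraic family of monodromy data with fixed exponents, and let $2g$ be the generic rank on $V$ of the curvature of the Malgrange form.

We prove that, at every value of the times, each set of partial indices of expected codimension at most $g$ is reached or exceeded on a Zariski dense subset of $V$. The bound $g$ is optimal. In particular the tau function can be made to vanish at any $g$ prescribed times, or to order at least $\lfloor\sqrt g\rfloor$ at one of them. The Jimbo–Miwa–Ueno differential has a closed extension to $V$ with the correct poles if and only if $g=0$. On the total space of monodromy data no such extension exists, even on the universal cover, once the total order of the poles is at least three.

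## 1 Introduction

Jimbo, Miwa and Ueno [JMU] attached a tau function to a rational linear system $\Psi'=A(z)\Psi$ deformed with constant generalized monodromy data $m$. It is defined by a closed differential $\omega_{JMU}$ in the isomonodromic times $t$. For $A(z)=\sum A_j/(z-a_j)$ the definition is
$$
d_t\ln\tau=\omega_{JMU}=\sum_{j<k}\operatorname{Tr}(A_jA_k)\,d\ln(a_j-a_k).
$$
By theorems of Malgrange [Ma1] and Palmer [Pa], $\tau$ vanishes on the *Malgrange divisor* $\Theta$, where the inverse monodromy problem cannot be solved.

Bertola [B1] asked for a closed extension of $\omega_{JMU}$ to the variables $(t,m)$ whose tau function still vanishes exactly on $\Theta$. His main theorem, as corrected in [B2], gives one *locally* in $m$. The Malgrange form $\omega_M$ extends $\omega_{JMU}$, its curvature is a two-form on the space of monodromy data, and one subtracts a local potential of that two-form.

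Its, Lisovyy and Prokhorov [ILP] used such an extension to compute connection constants, and conjectured that the curvature is the natural symplectic form. Bertola and Korotkin [BK] proved this for Fuchsian systems and gave potentials in Fock–Goncharov coordinates. The case of the torus is treated in [DDG], and local Fredholm determinants are constructed in [B3]. In these works $\tau$ is a local function of $m$, or a section of a line bundle. This leaves two questions.

**Question 1 (Gluing).** *On which families of monodromy data does a closed extension exist globally?*

**Question 2 (Zeros).** *Must the tau function vanish somewhere in a given family, at a given time? If so, to what order?*

The Riemann–Hilbert problem defines a bundle $\bigoplus\mathcal O(\kappa_i)$ on $\mathbb P^1$, and it is solvable exactly when all the *partial indices* $\kappa_i$ are zero. So the second question has a sharper form.

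**Problem 1.1.** *Given an algebraic family $V$ of monodromy data, decide, without solving any Riemann–Hilbert problem, which partial indices are forced to appear in $V$.*

The answers depend on one integer. Let $2g$ be the generic rank of the curvature on $V$; it is computed from the Stokes and connection matrices by rational operations. Let $u(\kappa)$ be the expected codimension (2.2) of the indices $\kappa$. We prove the following.

- For **any** times $t_1,\dots,t_s$ and any indices with $\sum u(\kappa^i)\le g$, the points of $V$ whose indices at $t_i$ are at least $\kappa^i$ for all $i$ are Zariski dense (Thm. 4.1).
- If $V=(\mathbb C^*)^n$, the absolute values of all the coordinates of such a point can be prescribed as well (Thm. 4.2).
- The bound $g$ cannot be raised, for any size of the system (Prop. 6.1).
- Bertola's extension problem is solvable on $V$ **if and only if** $g=0$ (Thm. 5.1).
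- On the total phase space it is not solvable, even on a covering, if the total order of the poles is at least three (Thm. 5.2).

**The meaning of the integer $g$.** For quasi-permutation monodromy, $\tau$ is essentially the theta function of a covering of $\mathbb P^1$ [Ko], and $g$ is the genus of the covering. In that case Problem 1.1 belongs to Brill–Noether theory. The existence theorem for special divisors is due to Kempf [Ke] and Kleiman–Laksov [KL]. Its version for splitting types is due to H. Larson [La] and Cook-Powell–Jensen [CPJ]; see also [LLV]. We extend this existence theorem to arbitrary non-abelian monodromy and Stokes data.

We follow the strategy of [Ke, KL, La], which is to show that a degeneracy class is not zero, and we use Larson's theorem to fix one universal constant. On a Jacobian that strategy rests on the Poincaré bundle and on the ampleness of the theta divisor. Our $V$ has neither: it is typically affine, and the bundle depends transcendentally on $m$. We use instead Steinberg's generators of $K_2$ of a field and Deligne's theorem on logarithmic forms. The link between $K_2$ and the symplectic form on character varieties is known from Fock and Goncharov [FG], and factorizations into elementary matrices were applied to tau functions in [B3].

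**Organization of the paper.** Section 2 fixes the setting and recalls the local theory. Section 3, the core of the argument, computes the Chern character of a family of Riemann–Hilbert problems. Section 4 proves the existence theorem and Section 5 answers Question 1. Section 6 treats multiple zeros, Painlevé II and branched coverings.

## 2 Riemann–Hilbert problems

### 2.1 The Riemann–Hilbert data

Fix the size $r\ge2$ and the Poincaré ranks $n_1,\dots,n_K\ge0$. The *times* are distinct points $a_j\in\mathbb C$ and the coefficients of diagonal traceless matrices
$$
T_j(z)=\sum_{\ell=1}^{n_j}T_{j,\ell}(z-a_j)^{-\ell},
$$
whose leading coefficients have distinct entries. Let $\mathcal T$ be the universal cover of the space of times, with a base point $t_0$.

The *monodromy data* $m$ consist of:

1. diagonal traceless exponents $L_j$, with entries distinct modulo $\mathbb Z$ if $n_j=0$ (non-resonance);
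2. connection matrices $C_j\in SL_r(\mathbb C)$;
3. Stokes matrices $S_{j,\nu}=\mathbf 1+N_{j,\nu}$, $1\le\nu\le2n_j$, with $N_{j,\nu}$ strictly upper triangular for odd $\nu$ and strictly lower triangular for even $\nu$.

In item 3 the entries of $T_j$ are suitably numbered at $t_0$. With $\Lambda_j=e^{2\pi iL_j}$, the data satisfy
$$
\prod_{j=1}^K C_j^{-1}\,\Lambda_j\,S_{j,1}\cdots S_{j,2n_j}\,C_j=\mathbf 1. \tag{2.1}
$$
Each of the $K$ factors is a submersion to $SL_r(\mathbb C)$, so the data form a complex manifold $\mathcal M$.

We use the contour of [B1], with the arcs of constant jump moved so that they all start at one finite point $z_0$. Draw $K$ counterclockwise loops (*petals*) based at $z_0$, otherwise disjoint and in counterclockwise order. The $j$-th petal surrounds $a_j$ and carries the jump $C_j^{-1}$. Inside it draw $2n_j+1$ arcs from $z_0$ to $a_j$, carrying from right to left the jumps $\Lambda_j,S_{j,1},\dots,S_{j,2n_j}$. Call the whole contour $\Sigma$ and the jump $M$.

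Put $\Phi_j=e^{T_j(z)}(z-a_j)^{L_j}$, cut along the arc carrying $\Lambda_j$. The arc carrying $S_{j,\nu}$ reaches $a_j$ inside a sector where $\Phi_jN\Phi_j^{-1}$ decays exponentially for all $N$ of the corresponding triangular shape.

**Problem 2.1 (RHP).** *Find a matrix $\Psi$, holomorphic off $\Sigma$ and bounded away from the $a_j$, such that $\Psi_+=\Psi_-M$, each $\Psi\Phi_j^{-1}$ is bounded near $a_j$, and $\Psi(\infty)=\mathbf 1$.*

Here $+$ is the left side. The jumps met along a counterclockwise circle around $z_0$ spell the word (2.1).

### 2.2 Partial indices and the Theta divisor

The row vectors that locally satisfy the jump and growth conditions are the sections of a holomorphic bundle $E_{t,m}$ on $\mathbb P^1$, of rank $r$ and degree zero. We use the following standard facts [Ma1, Pa, Bo1].

- Near $a_j$ there is a local matrix solution $\Psi_j$, holomorphic in the parameters, such that $\Psi_j\Phi_j^{-1}$ has one invertible asymptotic series in all sectors, locally uniformly in the parameters.
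- Isomonodromic continuation from $t_0$ assembles the $E_{t,m}$ into a holomorphic bundle $\mathbb E$ on $\mathbb P^1\times\mathcal T\times\mathcal M$.

Write $E_{t,m}\cong\mathcal O(\kappa):=\bigoplus\mathcal O(\kappa_i)$, with $\kappa_1\ge\dots\ge\kappa_r$ and $\sum\kappa_i=0$. Problem 2.1 is solvable if and only if $\kappa=0$. Set
$$
u(\kappa)=h^1(\operatorname{End}\mathcal O(\kappa))=\sum_{i<j}\max(0,\kappa_i-\kappa_j-1). \tag{2.2}
$$

**Definition 2.1.** Indices $\kappa'$ are *at least* $\kappa$ if $\kappa'_1+\dots+\kappa'_i\ge\kappa_1+\dots+\kappa_i$ for all $i$. In a family of monodromy data, $W_\kappa(t)$ is the closed analytic set where the indices at time $t$ are at least $\kappa$.

Locally in the parameters, $H^0(E(-1))$ and $H^1(E(-1))$ are the kernel and cokernel of a square holomorphic matrix. Its determinant is the canonical section $\sigma$ of the line bundle
$$
\mathcal D=\det H^0(E(-1))^{-1}\otimes\det H^1(E(-1)).
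$$
The Malgrange divisor $\Theta$ is the divisor of $\sigma$, *with its multiplicities*. Its support at time $t$ is $W_\kappa(t)$ for $\kappa=(1,0,\dots,0,-1)$, which has $u(\kappa)=1$.

The class $\theta=c_1(\mathcal D_t)\in H^2(\mathcal M,\mathbb Z)$ does not depend on $t$. We use the same letters for pull-backs to a family. Cohomology has rational or complex coefficients unless stated otherwise.

### 2.3 Malgrange's form and its curvature

For invertible matrix functions on a manifold put
$$
c(A,B)=\tfrac12\operatorname{Tr}(A^{-1}dA\wedge dB\,B^{-1}),\qquad
\eta(A_1,\dots,A_N)=\sum_{\ell=2}^Nc(A_1\cdots A_{\ell-1},A_\ell). \tag{2.3}
$$
Expanding both sides shows that
$$
c(A,B)+c(AB,C)=c(B,C)+c(A,BC). \tag{2.4}
$$
The form $c(A,B)$ vanishes if $A$ or $B$ is constant, if $B=A^{-1}$, or if $A$ and $B$ are triangular of the same shape with constant diagonals.

**Definition 2.2.** The two-form $\eta$ on $\mathcal M$ is (2.3) evaluated on the word $(C_1^{-1},\Lambda_1,S_{1,1},\dots,C_K)$ of (2.1).

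An *algebraic family* is a smooth connected quasi-projective variety $V$ with a map to $\mathcal M$ such that the $L_j$ are constant and the entries of $C_j,S_{j,\nu}$ are regular functions. We denote by $g(V)$ the largest $g$ such that $\eta^g\not\equiv0$ on $V$.

**Remark 2.1.** Up to sign, $\eta$ is the quasi-Hamiltonian two-form of [Bo2], which induces the symplectic form on the leaves of the wild character variety. So a family that dominates a subvariety of codimension $e$ in the stable part of a $2d$-dimensional leaf has $g\ge d-e$. The proofs below do not use this.

Let $\Gamma=\Psi\Phi_j^{-1}$ in a small disk around each $a_j$, and $\Gamma=\Psi$ elsewhere. Let $\Sigma'$ be its contour and $J$ its jump. Write $\delta$ for the differential in the parameters and $\Xi=\delta J\,J^{-1}$. With the sign of [B2], the Malgrange form is
$$
\omega_M=\int_{\Sigma'}\operatorname{Tr}(\Gamma_-^{-1}\Gamma_-'\,\Xi)\,\frac{dz}{2\pi i}.
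$$
We restate the local theory in the form needed in Section 5. Sections 3 and 4 do not depend on it.

**Proposition 2.1 (Malgrange, Palmer, Bertola).** *Let $B\to\mathcal M$ be a connected holomorphic family with $\sigma\not\equiv0$ on $\mathcal T\times B$.*

1. *The time components of $\omega_M$ form $\omega_{JMU}$. In any local trivialization of $\mathcal D$, the form $\omega_M-\delta\ln\sigma$ is holomorphic.*
2. *If the $L_j$ are constant, then at fixed time near $t_0$ one has $\delta\omega_M=-\eta/2\pi i$.*

**Proof.** The first assertion is [B1, Prop. 5.1]. For the second, choose a frame $P$ of $\mathbb E$ on a large disk containing $\Sigma'$, with jump $J$ and locally holomorphic in the parameters. Then $R=\Gamma P^{-1}$ has no jump in the disk, and
$$
P_-\Xi P_-^{-1}=\delta P_+P_+^{-1}-\delta P_-P_-^{-1}.
$$
By Cauchy's theorem,
$$
\omega_M=-\oint\operatorname{Tr}(R^{-1}R'\,\delta P\,P^{-1})\frac{dz}{2\pi i}+\int_{\Sigma'}\operatorname{Tr}(P_-^{-1}P_-'\,\Xi)\frac{dz}{2\pi i},
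$$
where the first integral runs over a circle around $\Sigma'$. The last term is holomorphic. The first is Malgrange's form for the jump $P^{-1}$ on a single circle, and it differs from $\delta\ln\sigma$ by a holomorphic form ([Ma1, Ma2]; see also [B3, §1]).

By [B2, Thm. 2.1], written in the notation (2.3),
$$
\delta\omega_M=-\frac12\int_{\Sigma'}\operatorname{Tr}(\Xi'\wedge\Xi)\frac{dz}{2\pi i}-\frac1{2\pi i}\sum_v\eta(J_1^{(v)},J_2^{(v)},\dots).
$$
Here $v$ runs over the vertices other than the $a_j$, and the jumps at $v$ are oriented outwards and listed counterclockwise. On each arc $\Xi$ is independent of $z$ or strictly triangular, so the integral vanishes. At a vertex on a small circle the jumps are triangular of one shape, with diagonals independent of $m$, so they contribute zero. The vertex $z_0$ contributes $\eta$. **Q.E.D.**

## 3 The Chern character of a family

### 3.1 The loop attached to the monodromy data

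Let $\gamma:[0,1]\times B\to SL_n(\mathbb C)$ be a continuous family of loops based at $\mathbf 1$. Let $\Delta$ be a small disk around $z_0$, with boundary parametrized counterclockwise by $\lambda\in[0,1]$. We obtain a topological bundle $E_\gamma$ on $\mathbb P^1\times B$ by identifying the row $v$ over $\Delta$ with the row $v\gamma$ over its complement.

This bundle is trivial on $\{z_0\}\times B$ and has degree zero. If $h\in H^2(\mathbb P^1)$ is the class of a point, it follows that
$$
\operatorname{ch}E_\gamma=n+h\sum_{k\ge1}\beta_k(\gamma),\qquad\beta_k(\gamma)\in H^{2k}(B). \tag{3.1}
$$
The $\beta_k$ commute with pull-back, and are unchanged by homotopy and by the inclusion $SL_n\subset SL_{n+1}$. They are additive under pointwise products, because $\operatorname{diag}(\gamma\gamma',\mathbf 1)$ is homotopic to $\operatorname{diag}(\gamma,\gamma')$.

**Lemma 3.1.** *For every $t$, the bundle $\mathbb E_t$ on $\mathbb P^1\times\mathcal M$ is topologically isomorphic to $E_\gamma$, where*
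$$
\gamma(\lambda;m)=\prod_{j=1}^KC_j^{-1}\,e^{2\pi i\lambda L_j}\,(\mathbf 1+\lambda N_{j,1})\cdots(\mathbf 1+\lambda N_{j,2n_j})\,C_j. \tag{3.2}
$$

**Proof.** Since $\mathcal T$ is connected we may take $t=t_0$. Over $\Delta$ there is a piecewise constant frame $\Psi_0$ whose values are the partial products of the word (2.1). We construct a continuous frame $F$ outside $\Delta$.

Set $F=\mathbf 1$ outside the petals. In the $j$-th petal, drop the index $j$ and number the arcs by $\nu=0,\dots,2n$. Choose disjoint thin wedges with tip at $a$, one along the right side of each arc. Let $\lambda_\nu(z)$ vanish outside the $\nu$-th wedge and increase continuously across it, reaching $1$ on the arc. Let $\epsilon(z)$ be a cut-off function with small support, equal to $1$ near $a$. Put
$$
F=C^{-1}\exp\big(\epsilon\ln\Phi-2\pi i(1-\epsilon)\lambda_0L\big)\prod_{\nu\ge1}(\mathbf 1+\lambda_\nu N_\nu)^{-1}.
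$$
Both $\ln\Phi$ and $-2\pi i\lambda_0L$ have additive jump $2\pi iL$ on arc $0$, so $F$ has jump $\Lambda$ there. It has jump $S_\nu$ on arc $\nu$, and jump $C^{-1}$ on the petal. The decay in the wedges gives $F\Phi^{-1}\to C^{-1}$ as $z\to a$. Hence $F$ is a continuous frame.

On $\partial\Delta$, the transition function $\Psi_0F^{-1}$ is the product (3.2) with a separate parameter $\lambda_{j,\nu}$ in each factor. These parameters pass from $0$ to $1$ one after another. Deforming this path in the cube of parameters to the diagonal gives $\gamma$. **Q.E.D.**

**Proposition 3.1.** *In $H^2(\mathcal M,\mathbb C)$ one has $\theta=-\beta_1(\gamma)=[\eta]/(2\pi i)^2$.*

**Proof.** By Riemann–Roch for families and (3.1), the index bundle of $\mathbb E(-1)$ has Chern character $\sum\beta_k$. Hence $\theta=-\beta_1$.

Reparametrize $\gamma$ to be smooth on the circle and put $b=d\gamma\,\gamma^{-1}$. Let $\rho$ be a radial function on $\Delta$, equal to $0$ near the centre and to $1$ near the boundary. Take the connection equal to $d$ outside $\Delta$ and to $v\mapsto dv+\rho\,vb$ on $\Delta$. Its curvature is $d\rho\wedge b+(\rho-\rho^2)b^2$, so $\operatorname{ch}_2$ is represented by
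$$
-\frac1{4\pi^2}(\rho-\rho^2)\,d\rho\wedge\operatorname{Tr}b^3 .
$$
Put $\mathrm{wz}(A)=\frac16\operatorname{Tr}(dA\,A^{-1})^3$. Integration over $\Delta$ gives
$$
\beta_1=-\frac1{4\pi^2}\Big[\int_0^1\iota_{\partial_\lambda}\mathrm{wz}(\gamma)\,d\lambda\Big].
$$

The Maurer–Cartan equations give the Polyakov–Wiegmann identity
$$
\mathrm{wz}(AB)=\mathrm{wz}(A)+\mathrm{wz}(B)-dc(A,B).
$$
The form $\mathrm{wz}$ vanishes on triangular matrices, and $\mathrm{wz}(C^{-1})=-\mathrm{wz}(C)$. Therefore $\mathrm{wz}(\gamma)=-d\tilde\eta$, where $\tilde\eta$ is the form (2.3) of the word (3.2) on $[0,1]\times\mathcal M$. It restricts to $0$ at $\lambda=0$ and to $\eta$ at $\lambda=1$. So $\beta_1=[\eta]/4\pi^2$. **Q.E.D.**

### 3.2 Algebraic families

**Proposition 3.2.** *Let $V$ be an algebraic family. There are a non-empty Zariski open set $V_0\subset V$ and invertible regular functions $x_1,y_1,\dots,x_N,y_N$ on $V_0$ such that, on $V_0$ and for all $t$,*
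$$
\operatorname{ch}\mathbb E_t=r-h\,\theta, \tag{3.3}
$$
$$
\eta=\sum_{a=1}^Nd\ln x_a\wedge d\ln y_a. \tag{3.4}
$$

**Proof.** Let $\mathbb K=\mathbb C(V)$. The Steinberg group $St(\mathbb K)$ has generators $X_{ij}(p)$, for distinct positive integers $i,j$ and $p\in\mathbb K$. Its relations are
$$
X_{ij}(p)X_{ij}(q)=X_{ij}(p+q),\qquad[X_{ij}(p),X_{jk}(q)]=X_{ik}(pq)\quad(i\ne k),
$$
and $[X_{ij}(p),X_{kl}(q)]=1$ for $j\ne k$, $i\ne l$. It maps onto $SL_\infty(\mathbb K)$ by $X_{ij}(p)\mapsto\mathbf 1+pE_{ij}$, with kernel $K_2(\mathbb K)$.

By Steinberg's theorem [Mi, §9], every element of $K_2(\mathbb K)$ is a product of symbols
$$
\{x,y\}=[H_{12}(x),H_{13}(y)],\qquad x,y\in\mathbb K^*.
$$
Here $H_{12}(x)$ is a fixed word in generators with arguments $\pm1,\pm x^{\pm1}$, whose image is $\operatorname{diag}(x,x^{-1},1)$. Likewise $H_{13}(y)$ has image $\operatorname{diag}(y,1,y^{-1})$.

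*Step 1: lifting the monodromy relation.* Write each $C_j$ as a product of elementary matrices over $\mathbb K$, and use the inverse word for $C_j^{-1}$. Write $\Lambda_j$ as a product of constant elementary matrices. Write $S_{j,\nu}$ as a product of elementary matrices of its own triangular shape. Then (2.1) lifts to an element $w\in K_2(\mathbb K)$, so that
$$
w=\prod_{a=1}^N\{x_a,y_a\}. \tag{3.5}
$$
We apply two homomorphisms to this identity.

*Step 2: paths.* Consider continuous maps $\pi:[0,1]\times U\to SL_n(\mathbb C)$ with $\pi(0,\cdot)=\mathbf 1$, where $U\subset V$ is non-empty and Zariski open. Identify two of them if, after shrinking $U$ and increasing $n$, they are homotopic with fixed values at $\lambda=0,1$. The classes form a group under pointwise multiplication.

Send $X_{ij}(p)$ to the path $\mathbf 1+\lambda pE_{ij}$. The first and third Steinberg relations hold exactly. The second holds because $\mathbf 1+\lambda^2pqE_{ik}$ is homotopic to $\mathbf 1+\lambda pqE_{ik}$. So we have a homomorphism. It sends $w$ to the class of (3.2), for the following reasons.

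- The path obtained from $S_{j,\nu}$ is homotopic to $\mathbf 1+\lambda N_{j,\nu}$, since unipotent triangular matrices form an affine space.
- The path obtained from $\Lambda_j$ does not depend on $m$. It is homotopic to $e^{2\pi i\lambda L_j}$, since $SL_r(\mathbb C)$ is simply connected.
- Let $C_j(\lambda)$ be the path obtained from $C_j$. Replace it, in both places where it occurs, by $C_j(\mu+(1-\mu)\lambda)$ with $0\le\mu\le1$. This keeps the end values of the product fixed and turns $C_j(\lambda)$ into $C_j$.

By (3.5), on some Zariski open set $V_0$ the loop $\gamma$ is stably homotopic to a product of $N$ loops. The $a$-th of them is the pull-back, by $(x_a,y_a)$, of a family of loops over $(\mathbb C^*)^2$. Since $H^{2k}((\mathbb C^*)^2)=0$ for $k\ge2$, additivity gives $\beta_k(\gamma)=0$ on $V_0$ for $k\ge2$. With Proposition 3.1 this proves (3.3).

*Step 3: two-forms.* By (2.4), the rule
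$$
(A,\alpha)(B,\alpha')=(AB,\ \alpha+\alpha'+c(A,B))
$$
defines a central extension of $SL_\infty(\mathbb K)$ by the rational two-forms on $V$. Write $\hat A=(A,0)$, so that $\hat A^{-1}=\widehat{A^{-1}}$.

Send $X_{ij}(p)$ to $(\mathbf 1+pE_{ij},0)$. Each Steinberg relation takes place in a group of unipotent matrices that is triangular for some ordering of the basis. The cocycle $c$ vanishes there, so we again have a homomorphism.

The words chosen for $S_{j,\nu}$ and $\Lambda_j$ go to $\hat S_{j,\nu}$ and $\hat\Lambda_j$. The word for $C_j$ goes to $\hat C_j$ times a central element, which cancels against the one for $C_j^{-1}$. Hence $w\mapsto(\mathbf 1,\eta)$.

Finally, let $A=\operatorname{diag}(x,x^{-1},1)$ and $B=\operatorname{diag}(y,1,y^{-1})$. Then $\{x,y\}$ goes to
$$
[\hat A,\hat B]=(\mathbf 1,\ c(A,B)-c(B,A))=(\mathbf 1,\ d\ln x\wedge d\ln y).
$$
This proves (3.4). **Q.E.D.**

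Deligne's theorem [D1, Cor. 3.2.13–14] states the following. Let $U$ be a smooth variety with a normal crossing compactification. Then a form on $U$ with logarithmic poles along the boundary is closed, and it is exact only if it is zero. This applies to every constant linear combination of products of forms $d\ln x$, with $x$ invertible and regular on $U$.

**Corollary 3.1.** *If $p\le g(V)$, then $\theta^p\ne0$ in $H^{2p}(U)$ for every non-empty Zariski open set $U\subset V$.*

**Proof.** We may assume $U\subset V_0$. The class $(2\pi i)^{2p}\theta^p$ is represented by $\eta^p$. This form is not zero, and it is logarithmic by (3.4). **Q.E.D.**

### 3.3 The classes of the strata

The next lemma adapts Larson's argument [La] to analytic families.

**Lemma 3.2.** *Let $B$ be a complex manifold and $\mathbb E$ a holomorphic bundle on $\mathbb P^1\times B$, with bounded partial indices and $\operatorname{ch}\mathbb E=r-h\theta$. Let $W_\kappa\subset B$ be the set where the indices are at least $\kappa$, and put $u=u(\kappa)$. Then $\theta^u$ lies in the image of $H^{2u}(B,B\setminus W_\kappa)\to H^{2u}(B)$.*

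**Proof.** Take $k$ large, so that in particular all indices are at least $-k$. The spaces $H^0(E(k-1))$ and $H^0(E(k))$ form bundles $\mathcal F$ and $\mathcal G$ on $B$, of ranks $p=rk$ and $q=p+r$. Multiplication by the two homogeneous coordinates of $\mathbb P^1$ gives a section $\mathsf s$ of $\operatorname{Hom}(\mathcal F,\mathcal G)^{\oplus2}$ and the exact sequence
$$
0\to\mathcal F\boxtimes\mathcal O(-1)\to\mathcal G\boxtimes\mathcal O\to\mathbb E(k)\to0 .
$$
Exactness is checked on each line summand of each fibre. Taking Chern characters,
$$
(r-h\theta)(1+kh)=\operatorname{ch}\mathcal G-(1-h)\operatorname{ch}\mathcal F .
$$
So $\operatorname{ch}\mathcal F=p-\theta$ and $\operatorname{ch}\mathcal G=q-\theta$. Both bundles therefore have total Chern class $e^{-\theta}$.

In $\operatorname{Hom}(\mathbb C^p,\mathbb C^q)^{\oplus2}$, consider the open set of pencils that are injective at every point of $\mathbb P^1$. Its $GL_p\times GL_q$-orbits correspond to the splitting types of the cokernel, and their closure order is that of Definition 2.1 (see [La, §2]). The orbit with cokernel $\mathcal O(\kappa)(k)$ has stabilizer $\operatorname{Aut}\mathcal O(\kappa)$, of dimension $r^2+u$. Its codimension is thus
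$$
2pq-(p^2+q^2)+r^2+u=u.
$$

The closure of this orbit has an equivariant fundamental class with support on it. Forgetting the support gives a universal polynomial $Q$ in Chern classes, homogeneous of weight $u$. Pulling back by $\mathsf s$, we obtain a class in $H^{2u}(B,B\setminus W_\kappa)$ with image
$$
Q(\mathcal F,\mathcal G)=a\,\theta^u,
$$
where $a\in\mathbb Q$ depends only on $\kappa$ and $k$. It remains to see that $a\ne0$.

Let $f:Y\to\mathbb P^1$ be a general covering of degree $r$ and genus $g'\ge u$. Apply the same construction to the direct image of a Poincaré bundle over $\operatorname{Pic}^{g'+r-1}(Y)$, normalized at a point of $Y$. We choose $k$ large enough for this family too. Now $\mathcal F$ and $\mathcal G$ are Picard bundles, with total Chern class $e^{-\theta_Y}$, where $\theta_Y$ is the class of the theta divisor [ACGH, Ch. VII–VIII]. So $Q$ takes the value $a\theta_Y^u$, with the same $a$.

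By [La, Thm. 1.2], the locus $W_\kappa$ of this family is non-empty and of pure codimension $u$. Hence $a\theta_Y^u$ is the class of a non-zero effective cycle on a projective variety, and $a>0$. **Q.E.D.**

## 4 Existence of Riemann–Hilbert problems with prescribed indices

We can now prove the main result.

**Theorem 4.1.** *Let $V$ be an algebraic family of monodromy data. Let $t_1,\dots,t_s\in\mathcal T$ be arbitrary, and let $\kappa^1,\dots,\kappa^s$ satisfy*
$$
u(\kappa^1)+\dots+u(\kappa^s)\le g(V).
$$
*Then $W=W_{\kappa^1}(t_1)\cap\dots\cap W_{\kappa^s}(t_s)$ is Zariski dense in $V$. In particular it is not empty.*

**Proof.** Suppose that $W$ misses a non-empty Zariski open set $U$, which we may take inside $V_0$. Put $p=\sum u(\kappa^i)$. By Corollary 3.1, $\theta^p$ is non-zero on some compact cycle in $U$. Let $B$ be a relatively compact open subset of $U$ containing this cycle. By semicontinuity, the indices at $t_1,\dots,t_s$ are bounded on $B$.

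By (3.3) and Lemma 3.2, each $\theta^{u(\kappa^i)}$ lifts to $H^*(B,B\setminus W_{\kappa^i}(t_i))$. The cup product of these lifts is a lift of $\theta^p$ to
$$
H^{2p}(B,B\setminus W)=H^{2p}(B,B)=0 .
$$
So $\theta^p=0$ on $B$, a contradiction. **Q.E.D.**

Monodromy data are often parametrized by a torus, for example through cluster coordinates. In that case the conclusion can be localized.

**Theorem 4.2.** *Let $V=(\mathbb C^*)^n$, with coordinates $w_1,\dots,w_n$, be an algebraic family. Under the hypothesis of Theorem 4.1, $W$ meets every compact torus $\{|w_1|=R_1,\dots,|w_n|=R_n\}$.*

**Proof.** Every class in $H^*(V)$ is represented by a constant linear combination of products of the $d\ln w_a$. By Deligne's theorem, the restriction $H^*(V)\to H^*(V_0)$ is injective. Hence (3.3) holds on all of $V$.

The compact torus is a deformation retract of $V$, so $\theta^p\neq0$ on it. If it missed the closed set $W$, we could repeat the previous proof with $B$ a small neighbourhood of the torus. **Q.E.D.**

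**Remark 4.1.** The form $\eta$ depends on $L_j$ only through $\Lambda_j$. So both theorems remain true, with the same proofs, if at each $t_i$ one also makes a Schlesinger transformation, shifting the $L_j$ by traceless integer diagonal matrices.

**Remark 4.2.** The theorems produce indices *at least* $\kappa$, not necessarily equal to $\kappa$. They make no assertion about zeros when $g(V)=0$, for instance when $V$ is a curve.

## 5 Tau function and closed extensions of $\omega_{JMU}$

Let $B\to\mathcal M$ be a connected holomorphic family with $\sigma\not\equiv0$ on $\mathcal T\times B$. After moving $t_0$ slightly we may assume $\sigma(t_0,\cdot)\not\equiv0$. The following is what [B1, Problem 1.1] asks for.

**Definition 5.1.** A *closed extension* on $B$ is a closed holomorphic one-form $\omega$ on $(\mathcal T\times B)\setminus\Theta$, with time components $\omega_{JMU}$, such that $\exp\int\omega$ is locally a holomorphic function with divisor $\Theta$.

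**Lemma 5.1.** *Closed extensions on $B$ correspond bijectively to flat holomorphic connections on the line bundle $\mathcal D_{t_0}$ over $B$.*

**Proof.** The last condition of Definition 5.1 says that $\omega-\delta\ln\sigma$ is holomorphic. Equivalently, $\nabla\sigma=\omega\,\sigma$ defines a holomorphic connection on $\mathcal D$. This connection is flat exactly when $\omega$ is closed.

By Proposition 2.1, $\omega_{JMU}$ defines in the same way a flat holomorphic connection along $\mathcal T$. Since $\mathcal T$ is simply connected, it identifies $\mathcal D$ with the pull-back of $\mathcal D_{t_0}$. The flat connections that extend it are exactly the pull-backs of flat connections on $\mathcal D_{t_0}$. **Q.E.D.**

### 5.1 Algebraic families

**Theorem 5.1.** *Let $V$ be an algebraic family with $\sigma\not\equiv0$. The following are equivalent.*

1. *$g(V)=0$, that is, the Malgrange form is already closed on $V$.*
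2. *There is a closed extension on $V$.*
3. *There is a closed extension on some smooth connected variety with a dominant regular map to $V$, such as a Zariski open subset or a finite cover of one.*

**Proof.** By Proposition 2.1, $\omega_M$ defines a holomorphic connection on $\mathcal D_{t_0}$ with curvature $-\eta/2\pi i$. So 1 implies 2 by Lemma 5.1, and 2 clearly implies 3.

Assume 3, and let $V'$ be a non-empty affine open subset of the dominating variety. It is an algebraic family with $g(V')=g(V)$. A flat connection forces $\theta=0$ in $H^2(V',\mathbb C)$, so $g(V')=0$ by Corollary 3.1. **Q.E.D.**

**Remark 5.1.** When $g>0$, formula (3.4) gives a substitute. Pass to the covering of $V_0$ on which $\xi_a=\frac1{2\pi i}\ln x_a$ are single valued. There the form $\omega_M+\sum\xi_a\,\delta\ln y_a$ is closed at time $t_0$, so it determines a closed extension. The deck transformation $\xi_a\mapsto\xi_a+1$ multiplies its tau function by $y_a$, up to a constant. These are the transition functions of Deligne's line bundles [D2]. The potentials of [BK] for Fuchsian systems are of this kind.

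### 5.2 The total phase space

When the exponents vary, there is an obstruction that no covering removes. It is present even for rigid systems such as the hypergeometric one.

**Theorem 5.2.** *Suppose that $\sum_j(n_j+1)\ge3$. Then there is a map $S^2\to\mathcal M$, passing through a point where the RHP is solvable, on which $\theta$ has degree $\pm1$. Hence there is no closed extension on $\mathcal M$, nor on any covering space of $\mathcal M$.*

**Proof.** Let the circle act on $\mathcal M$ by conjugating all $C_j$ and $S_{j,\nu}$ with $D=\operatorname{diag}(e^{i\varphi},1,\dots,1)$. The action lifts to $\mathbb E$ by $\psi\mapsto\psi D^{-1}$, and therefore to $\mathcal D$.

Call $m$ *diagonal* if all $S_{j,\nu}=\mathbf 1$ and all $C_j$ are diagonal. Such a point is fixed. Its bundle is $\bigoplus\mathcal O(k_i)$ with $\operatorname{diag}(k_i)=-\sum L_j$. The circle acts on the fibre of $\mathcal D$ there with weight $\chi(\mathcal O(k_1-1))=k_1$.

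Put $H=E_{11}-E_{22}$. We construct a path $m(\lambda)$, $0\le\lambda\le1$, from a diagonal point with $\sum L_j=0$ to a diagonal point with $\sum L_j=-H$. Rotating the path gives an equivariant map $S^2\to\mathcal M$. The degree of an equivariant line bundle on $S^2$ is, up to sign, the difference of its weights at the poles. Here that difference is $1$.

Start with $C_j=S_{j,\nu}=\mathbf 1$ and exponents $L_j^0$ of sum zero, all non-resonant if $K\ge2$. The RHP is solvable at this point. Write $U_+(a)=\mathbf 1+aE_{12}$ and $U_-(a)=\mathbf 1+aE_{21}$. Data not mentioned below stay fixed.

*Case 1: some $n_j\ge2$.* Let $\mu=e^{2\pi i\lambda}$ and let $a(\lambda)$ be a continuous square root of $\mu-1$. Direct multiplication gives
$$
U_+(a)\,U_-(a)\,U_+(-a/\mu)\,U_-(-a\mu)=\mu^H .
$$
Take these four factors as $S_{j,1},\dots,S_{j,4}$, and put $L_j=L_j^0-\lambda H$. Then (2.1) holds, and $a=0$ at both ends.

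*Case 2: all $n_j\le1$.* After a cyclic renumbering, either $K=2$ and $n_1=1$, or $K\ge3$. Put $L_1=L_1^0-\zeta(\lambda)H$, where $\zeta$ is a path from $0$ to $1$ in $\mathbb C$ along which $L_1$ stays non-resonant.

- If $K=2$, take $S_{1,1}=U_+(a)$ and $S_{1,2}=U_-(a)$. Put $X=\Lambda_1U_+(a)U_-(a)$ and $\ell=2$.
- If $K\ge3$, choose unipotent triangular $C_1,C_2$ with $C_1^{-1}\Lambda_1C_1=\Lambda_1U_+(a)$ and $C_2^{-1}\Lambda_2C_2=\Lambda_2U_-(a)$. Put $X=\Lambda_1U_+(a)\Lambda_2U_-(a)$ and $\ell=3$.

Relation (2.1) becomes
$$
C_\ell^{-1}\Lambda_\ell C_\ell=X(\lambda)^{-1}X(0)\Lambda_\ell .
$$
On the right, only the upper $2\times2$ block varies. Its determinant is constant, and its trace is $\alpha(\lambda)+\alpha'(\lambda)a^2$ for continuous functions $\alpha,\alpha'$ with $\alpha'$ nowhere zero. Choose $a(\lambda)$ continuous so that this trace keeps its initial value. Since $\Lambda_1(1)=\Lambda_1(0)$, we get $a=0$ at both ends.

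The right side is then a closed path in the conjugacy class of $\Lambda_\ell$. Lift it to a path $C_\ell(\lambda)$ starting at $\mathbf 1$. The end point $C_\ell(1)$ commutes with $\Lambda_\ell$, so it is diagonal. This completes the path.

A map from $S^2$ lifts to every covering space, and a flat line bundle has degree zero on it. The last assertion now follows from Lemma 5.1. **Q.E.D.**

When the total order is at most two, the system is conjugate to a diagonal one, so Theorem 5.2 covers all the cases of interest. In particular the entire extended tau function anticipated in [ILP, §1.3] exists only as a section of a non-trivial line bundle.

## 6 Applications and examples

### 6.1 Prescribed and multiple zeros

Every local tau function is $\sigma$ times a non-vanishing factor, so its zeros and their orders are well defined. In the next statement $\tau$ is allowed to vanish identically in $t$ at the points $m$ in question.

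**Corollary 6.1.** *Let $V$ be an algebraic family and $g=g(V)$. Each of the following conditions holds on a Zariski dense set of $m\in V$.*

1. *$\tau(t_1,m)=\dots=\tau(t_g,m)=0$, for any given $t_1,\dots,t_g$.*
2. *$\tau$ vanishes at $(t,m)$ to order at least $k$ in all variables jointly, for any given $t$ and any $k$ with $k^2\le g$.*
3. *$\tau(t(x),m)=O(x^g)$ as $x\to0$, for any given holomorphic germ $t(x)$ in $\mathcal T$.*

**Proof.** For 1, take all $\kappa^i=(1,0,\dots,0,-1)$ in Theorem 4.1.

For 2, choose $1\le p,q\le k$ with $p+q=\min(r,2k)$. Let $\kappa$ have $p$ positive entries of sum $k$ and $q$ negative entries of sum $-k$, each group as equal as possible, and zeros elsewhere. Zeros occur only when $p=q=k$, and then they do not contribute to (2.2). Hence
$$
u(\kappa)=kp+kq-pq=k^2-(k-p)(k-q)\le g .
$$
On $W_\kappa(t)$ we have $h^0(E(-1))\ge k$. There $\sigma$ is the determinant of a matrix of corank at least $k$, so it vanishes to order at least $k$.

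For 3 we may assume $\sigma\not\equiv0$, and identify $\mathcal D$ with the pull-back of $\mathcal D_{t_0}$ as in Lemma 5.1. The first $g$ Taylor coefficients of $\sigma(t(x),\cdot)$ form a section of $\mathcal D_{t_0}^{\oplus g}$. Its Euler class is $\theta^g$. By Corollary 3.1 the section has a zero in every non-empty Zariski open set. **Q.E.D.**

### 6.2 Painlevé II equation

Solutions of $q''=2q^3+tq$ correspond to the points of the surface
$$
s_1-s_2+s_3+s_1s_2s_3=0 .
$$
The linear system has one pole, of Poincaré rank three, with $L=0$; a Möbius map moves it to a finite point. Up to an interchange of the two basis vectors, its Stokes matrices are
$$
U_-(s_1),\ U_+(s_2),\ U_-(s_3),\ U_+(-s_1),\ U_-(-s_2),\ U_+(-s_3).
$$
The RHP fails to be solvable exactly at the poles of $q$ [FIKN].

The first three and the last three matrices have mutually inverse products and contribute equally to (2.3). This gives
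$$
\eta=ds_1\wedge ds_2+ds_2\wedge ds_3-s_2^2\,ds_1\wedge ds_3=\frac{2\,ds_1\wedge ds_3}{1-s_1s_3}.
$$
Put $w_1=s_1$ and $w_2=1-s_1s_3$. Then $s_3=(1-w_2)/w_1$ and $s_2=(s_1+s_3)/w_2$ are regular on $(\mathbb C^*)^2$, and $\eta=-2\,d\ln w_1\wedge d\ln w_2$. So $g=1$, and Theorem 4.2 gives the following.

**Corollary 6.2.** *For every $t_*\in\mathbb C$ and all $R_1,R_2>0$ there is a solution of $q''=2q^3+tq$ with a pole at $t_*$ whose Stokes multipliers satisfy $|s_1|=R_1$ and $|1-s_1s_3|=R_2$.*

### 6.3 Branched coverings and the optimality of the bound

**Proposition 6.1.** *For all $r\ge2$ and $g\ge1$ there are an algebraic family $V$ of $r\times r$ monodromy data with $g(V)=g$, and a time $t$, such that $W_\kappa(t)$ is empty whenever $u(\kappa)>g$.*

**Proof.** We use quasi-permutation monodromy, as in [Ko]. Let $f:Y\to\mathbb P^1$ be a general covering of degree $r$ and genus $g$. It is simply branched over $K=2g+2r-2$ finite points $a_j$, which we take as Fuchsian poles. Choose generic numbers $\alpha_y$, for $y\in f^{-1}(a_j)$, with sum $-\frac12$ over each $a_j$.

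The characters $\chi$ of the fundamental group of the punctured curve with local monodromies $e^{2\pi i\alpha_y}$ form a variety $V\cong(\mathbb C^*)^{2g}$. Let $\mathcal N_\chi$ be the sheaf of multivalued functions with multipliers $\chi$ that are of the form $w^{\alpha_y}\cdot(\text{holomorphic})$ in a local coordinate $w$ at $y$. It is a line bundle of degree $-\sum\alpha_y=g+r-1$.

The values of a section on the $r$ sheets form a row vector with constant monomial jumps. Its exponents at $a_j$ are $\alpha_y$ for each unramified $y$, and $\alpha_y/2$, $(\alpha_y+1)/2$ for the ramified one. They are non-resonant and have sum zero. The connection matrices are regular in $\chi$, and rescaling one row makes them unimodular. So $V$ is an algebraic family, with $E_{t,\chi}=f_*\mathcal N_\chi$.

The map $\chi\mapsto\mathcal N_\chi\otimes f^*\mathcal O(-1)$ is a homotopy equivalence $V\to\operatorname{Pic}^{g-1}(Y)$. It pulls the theta line bundle back to $\mathcal D_t$. Therefore $\theta^g\ne0$, and $g(V)=g$ by Proposition 3.1. By [La, Thm. 1.2], no line bundle on $Y$ has a direct image of type $\kappa'$ with $u(\kappa')>g$. Since $u(\kappa')\ge u(\kappa)$ when $\kappa'$ is at least $\kappa$, the claim follows. **Q.E.D.**
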